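\documentclass[12pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

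\title{Quantization of Lie bialgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Drinfeld's quantization problem for Lie bialgebras has a negative answer over every field of characteristic $p>0$. Under an assumption on the center, a quantization modulo $\hbar^{p+1}$ makes the dual Lie algebra restricted. Using this we construct a three-dimensional Lie bialgebra over $\bZ$ which cannot be quantized modulo any prime, and we determine which multiparameter structures on $\fsl_n$ can be quantized. These examples all have quantizations modulo $\hbar^p$. We also find a second obstruction: for a class of abelian Lie bialgebras a quantization exists exactly when the dual Lie algebra integrates to a formal group. In particular, the dual of the Witt algebra has no quantization, although its double is restricted.
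\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to decide whether Lie bialgebras can be quantized over a field of characteristic $p>0$. We show that in general they cannot, for two different reasons:
\begin{itemize}
\item The dual Lie algebra may have no restricted structure,

\item The dual Lie algebra may be restricted but fail to integrate to a formal group.
\end{itemize}

\subsection*{The quantization problem}

A quantization of a Lie bialgebra $\g$ is a deformation of the bialgebra $\U\g$ whose first-order failure of cocommutativity is the cobracket \cite{Dr1}. Drinfeld \cite{Dr2} asked whether a quantization always exists. In characteristic zero Etingof and Kazhdan \cite{EK} proved that it does; see also \cite{Sev}. These constructions use an associator, whose coefficients have denominators, so they do not apply in characteristic $p$.

The work on the problem in characteristic $p$ has been devoted to examples. Grunspan \cite{Gru}, as part of a program of quantizing simple Lie bialgebras in nonzero characteristic, treated a family of structures on the Witt algebra, and Hu and Wang \cite{HW} extended this to Jacobson--Witt algebras. Skryabin \cite{Skr} constructed triangular Hopf algebras from restricted Frobenius Lie algebras. These papers are mainly concerned with finite-dimensional Hopf algebras.

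The failure of the known formulas does not by itself rule out quantizations. In fact, $\U\g$ has more deformations in characteristic $p$ than in characteristic zero, since $p$-th powers of primitive elements are primitive. We allow all such deformations and prove the following (Theorem \ref{thm:integral}).

\begin{theorem}
There is a Lie bialgebra of rank $3$ over $\bZ$ which, over any field of characteristic $p>0$, has a quantization modulo $\hbar^p$ and no quantization modulo $\hbar^{p+1}$.
\end{theorem}

\subsection*{Restricted structures}

The obstruction is a general one (Theorem \ref{thm:restricted}). Let $\fz(\g)$ be the space of central elements of $\g^*$ which vanish on $[\g,\g]$. It is zero if $\g$ is perfect or if $\g^*$ has trivial center.

\begin{theorem}
Suppose $\fz(\g)=0$ and $\g$ has a quantization modulo $\hbar^{p+1}$. Then $\g^*$ is a restricted Lie algebra and its cobracket satisfies
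\[\delta_*(\xi^{[p]})=\ad(\xi)^{p-1}\delta_*(\xi).\]
\end{theorem}

The operation $\xi^{[p]}$ is obtained by taking a $p$-th power in the dual algebra of the quantization and dividing by $\hbar^{p-1}$. This is how Bezrukavnikov and Kaledin \cite{BK} obtain restricted Poisson structures from Frobenius-constant quantizations. Restricted Lie algebras also appear in Gavarini's quantum duality principle \cite{Gav2}. The point here is that no assumption on the quantization is needed: the bialgebra axioms force the divisibility by $\hbar^{p-1}$.

We apply this to the standard Lie bialgebra structure on $\fsl_n$ twisted by a skew-symmetric operator $s$ on the Cartan subalgebra (Theorem \ref{thm:sln}). In characteristic zero these structures were quantized by Reshetikhin \cite{Res}.

\begin{theorem}
Suppose $p\nmid 2n$. The Lie bialgebra $(\fsl_n,\delta_s)$ always has a quantization modulo $\hbar^p$. It has a quantization if and only if the matrix of $s$ in the basis of simple coroots has entries in $\bF_p$.
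\end{theorem}

\subsection*{Formal groups}

In characteristic zero a quantization of $\g$ can be rescaled to a deformation of the formal group of $\g^*$, see \cite{Dr1} and \cite{Gav1}. In characteristic $p$ the extra cohomology of the additive group can prevent such a rescaling. We show that it does not under the following assumptions (Theorem \ref{thm:formal}).

\begin{theorem}
Suppose $p$ is odd. Let $\fl$ be a Lie algebra with trivial center, no outer derivations and $(\wedge^2\fl)^{\fl}=0$. Then $\fl^*$ with the zero bracket has a quantization if and only if $\fl$ is the Lie algebra of a formal group law.
\end{theorem}

The quantization is not assumed to be commutative. Taking for $\fl$ the Witt algebra with $p\geq 5$, we see that the existence of a restricted structure is not sufficient (Corollary \ref{cor:witt}). We do not obtain a criterion for quantizability which covers all Lie bialgebras.

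\subsection*{Notation}

We work over a field $k$ of characteristic $p>0$. All Lie algebras and Lie bialgebras are finite-dimensional. We write $a\wedge b=a\otimes b-b\otimes a$ and $R_m=k[\hbar]/\hbar^m$. A bar denotes reduction modulo $\hbar$. Tensor products over $k[[\hbar]]$ are completed.

For a Lie bialgebra $(\g,\delta)$ we write $\delta(x)=\sum x'\otimes x''$. The bracket and the cobracket of $\g^*$ are
\[[\xi,\eta](x)=(\xi\otimes\eta)(\delta x),\qquad \delta_*(\xi)(x\otimes y)=\xi([x,y]).\]

\section{Quantizations}

\subsection{Definitions}

\begin{defn}
Let $\g$ be a Lie bialgebra and $m\geq 2$. A \textit{quantization of $\g$ modulo $\hbar^m$} is a bialgebra $U$ over $R_m$, free as an $R_m$-module, together with an isomorphism of bialgebras $U/\hbar U\cong\U\g$ such that
\[\Delta(X)-\Delta^{\op}(X)\equiv\hbar\,\delta(x)\pmod{\hbar^2}\]
for every $x\in\g$ and every lift $X\in U$ of $x$. A \textit{quantization} is defined in the same way with $U$ topologically free over $k[[\hbar]]$.
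\end{defn}

Such a bialgebra always has an antipode, since invertibility of the identity under convolution can be checked modulo $\hbar$.

\subsection{Dual algebras}

Let $R=R_{p+1}$ and let $C$ be a coalgebra which is free over $R$ and cocommutative modulo $\hbar$. The algebra $C^*=\Hom_R(C,R)$ is a product of copies of $R$ as a module. Hence for $j\leq p$ multiplication by $\hbar^j$ identifies $C^*/\hbar C^*=(C/\hbar C)^*$ with $\hbar^jC^*/\hbar^{j+1}C^*$.

The algebra $C^*/\hbar C^*$ is commutative and has a Poisson bracket defined by
\[[u,v]\equiv\hbar\{\bar u,\bar v\}\pmod{\hbar^2}.\]
An iterated commutator of $r$ elements is $\hbar^{r-1}$ times a lift of the corresponding iterated Poisson bracket.

We will use Jacobson's identities \cite[Section V.7]{Jac1}, valid in any associative $k$-algebra:
\begin{align}
\ad(u^p)&=\ad(u)^p, \label{eq:jacobson1}\\
(u+v)^p&=u^p+v^p+\ad(u)^{p-1}(v)+L(u,v). \label{eq:jacobson2}
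\end{align}
Here $L(u,v)$ is a linear combination of iterated commutators of length $p$ containing $v$ at least twice. In particular, the $p$-th power map of $C^*$ is additive modulo $\hbar^{p-1}$.

Now let $U$ be a quantization of $\g$ modulo $\hbar^{p+1}$. We apply the above to $C=U$ and $C=U\otimes U$. Set
\[B=U^*,\qquad I=\{f\in B\mid f(1)=0\},\]
and let $\bar I\subset\bar B=(\U\g)^*$ be the image of $I$. It is a Poisson ideal, since evaluation at $1$ is an algebra morphism $B\rightarrow R$. By the definition of a quantization, the restriction map
\begin{equation}
\bar B\rightarrow\g^*
\label{eq:restriction}
\end{equation}
is a morphism of Lie algebras. It maps $\bar I$ onto $\g^*$ and it kills $\bar I^2$, as the elements of $\g$ are primitive.

\begin{prop}
For every $f\in I$ we have $f^p\in\hbar B$.
\label{prop:nilpotent}
\end{prop}
\begin{proof}
Let $\xi^{(a)}$ be the functionals dual to the PBW monomials $x^a\in\U\g$, where $a$ is a multi-index. They multiply as divided powers, so
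\[(\xi^{(a)})^p=\frac{(pa)!}{(a!)^p}\,\xi^{(pa)}=0\]
for $a\neq 0$. The value of $\bar f^p$ on a given element depends only on finitely many coordinates of $\bar f$. So we may assume that $\bar f$ is a finite linear combination of the $\xi^{(a)}$ with $a\neq 0$, and the claim follows since $\bar B$ is commutative.
\end{proof}

The multiplication of $U$ induces a morphism of algebras $M\colon B\rightarrow(U\otimes U)^*$ given by $M(f)(u\otimes v)=f(uv)$. The next statement lets us treat it as if it took values in $B\otimes B$.

\begin{prop}
Let $f\in I$ and put $F=f\otimes 1+1\otimes f$. For every finite subset $\Sigma\subset U\otimes U$ there is a finite sum $g=\sum_r a_r\otimes b_r$ with $a_r,b_r\in I$ such that on $\Sigma$ we have
\[M(f)=F+g,\qquad M(f^p)=(F+g)^p.\]
\label{prop:finite}
\end{prop}
\begin{proof}
Choose a basis of $U$ containing $1$. The elements of $\Sigma$ and their $p$-fold coproducts involve finitely many basis tensors of $U\otimes U$. Let $g$ agree with $M(f)-F$ on these and vanish on the other basis tensors. Since $M(f)-F$ vanishes on $U\otimes 1$ and on $1\otimes U$, the functional $g$ has the required form.
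\end{proof}

\section{Restricted structures}

In this section $U$ is a quantization of $\g$ modulo $\hbar^{p+1}$. Recall that
\[\fz(\g)=\{\zeta\in\g^*\mid \ad(\zeta)=0,\ \delta_*(\zeta)=0\}.\]

\subsection{Divisibility}

Let us first improve Proposition \ref{prop:nilpotent}.

\begin{prop}
Suppose $\fz(\g)=0$. Then $f^p\in\hbar^{p-1}B$ for every $f\in I$.
\label{prop:divisibility}
\end{prop}
\begin{proof}
Let $j\leq p-1$ be the largest integer such that $f^p\in\hbar^jB$ for all $f\in I$. By Proposition \ref{prop:nilpotent} we have $j\geq 1$. Suppose $j<p-1$ and choose $f\in I$ with $f^p=\hbar^jz$ and $\bar z\neq 0$. We will show that the restriction $\zeta$ of $\bar z$ to $\g$ is a nonzero element of $\fz(\g)$.

\begin{itemize}
\item (Primitivity). Take $u,v\in U$ and apply Proposition \ref{prop:finite} to $\Sigma=\{u\otimes v\}$. We have
\[(F+g)^p\equiv f^p\otimes 1+1\otimes f^p+\sum_r a_r^p\otimes b_r^p\pmod{\hbar^{p-1}}.\]
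The last sum is divisible by $\hbar^{2j}$. Both $2j$ and $p-1$ are at least $j+1$, so comparing the coefficients of $\hbar^j$ we get
\[\bar z(\bar u\bar v)=\bar z(\bar u)\epsilon(\bar v)+\epsilon(\bar u)\bar z(\bar v).\]
Thus $\bar z$ vanishes on $1$ and on the square of the augmentation ideal of $\U\g$. Therefore $\zeta\neq 0$ and $\zeta([\g,\g])=0$.

\item (Centrality). For $b\in B$ equation \eqref{eq:jacobson1} gives
\[\hbar^j[z,b]=\ad(f)^p(b)\in\hbar^pB.\]
Since $j+1<p$, this implies $\{\bar z,\bar b\}=0$. Applying \eqref{eq:restriction} we see that $\zeta$ is central.
\end{itemize}

This contradicts the assumption, so $j=p-1$.
\end{proof}

\subsection{The restricted power}

\begin{thm}
Suppose $\fz(\g)=0$ and $\g$ has a quantization modulo $\hbar^{p+1}$. Then for every $\xi\in\g^*$ there is a unique $\xi^{[p]}\in\g^*$ such that
\[\ad(\xi^{[p]})=\ad(\xi)^p,\qquad \delta_*(\xi^{[p]})=\ad(\xi)^{p-1}\delta_*(\xi).\]
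This operation makes $\g^*$ into a restricted Lie algebra.
\label{thm:restricted}
\end{thm}
\begin{proof}
Uniqueness follows from $\fz(\g)=0$. Choose $f\in I$ such that $\bar f$ restricts to $\xi$. By Proposition \ref{prop:divisibility} we can write $f^p=\hbar^{p-1}z$, and we let $\xi^{[p]}$ be the restriction of $\bar z$ to $\g$.

The coefficient of $\hbar^p$ in the equation $\hbar^{p-1}[z,b]=\ad(f)^p(b)$ is
\[\{\bar z,\bar b\}=\{\bar f,-\}^p(\bar b).\]
Applying \eqref{eq:restriction} we get the first identity.

For the second identity apply Proposition \ref{prop:finite} with $\Sigma$ a lift of a basis of $\g\otimes\g$. By \eqref{eq:jacobson2},
\[(F+g)^p=\hbar^{p-1}(z\otimes 1+1\otimes z)+\ad(F)^{p-1}(g)+\sum_r a_r^p\otimes b_r^p+L,\]
where $L$ is a linear combination of commutators of length $p$ in $F$ and the $a_r\otimes b_r$, each with at least two entries of the second kind. Let us evaluate the coefficient of $\hbar^{p-1}$ on $\g\otimes\g$.

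The first term gives zero. The third term is divisible by $\hbar^{2p-2}$ and hence by $\hbar^p$. The Poisson bracket of two elements of $\bar I\otimes\bar I$ lies in $\bar I^2\otimes\bar I+\bar I\otimes\bar I^2$. The latter is a Poisson ideal of $\bar B\otimes\bar B$ which vanishes on $\g\otimes\g$, so $L$ gives zero as well. We are left with
\[M(\bar z)|_{\g\otimes\g}=\ad(\xi)^{p-1}\bigl(M(\bar f)|_{\g\otimes\g}\bigr).\]
Antisymmetrizing we obtain the second identity.

Finally, the operation is $p$-homogeneous by construction, and the formula for $(\xi+\eta)^{[p]}$ is the coefficient of $\hbar^{p-1}$ in \eqref{eq:jacobson2}.
\end{proof}

\begin{remark}
The two identities together say that $\ad(\xi)^p=\ad(\xi^{[p]})$ on the double $\g\oplus\g^*$. Note that $\g$ itself does not have to be restricted: any Lie algebra with the zero cobracket has the trivial quantization.
\end{remark}

\section{Counterexamples}

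\subsection{An example over the integers}

Let $\g_{\bZ}$ be the abelian Lie algebra over $\bZ$ with basis $a,u,v$ and cobracket
\[\delta(a)=0,\qquad\delta(u)=a\wedge u,\qquad\delta(v)=a\wedge(u+v).\]
In other words, $\delta(w)=a\wedge Aw$ for $w$ in the span $V$ of $u$ and $v$, where $A$ is a unipotent Jordan block.

\begin{thm}
The Lie bialgebra $\g=\g_{\bZ}\otimes k$ has a quantization modulo $\hbar^p$, but has no quantization modulo $\hbar^{p+1}$.
\label{thm:integral}
\end{thm}
\begin{proof}
On the polynomial algebra $R_p[a,u,v]$ set
\[\Delta(a)=a\otimes 1+1\otimes a,\qquad\Delta(w)=w\otimes 1+\sum_{j=0}^{p-1}\frac{\hbar^ja^j}{j!}\otimes A^jw\]
for $w\in V$. Since $\hbar^p=0$, the truncated exponential of $\hbar aA$ is multiplicative in $a$. So $\Delta$ is coassociative and we get a quantization modulo $\hbar^p$.

The Lie algebra $\g^*$ has an abelian ideal $V^*$ on which $\zeta\in\g^*$ acts by $\zeta(a)A^t$. Since $A$ is invertible, the center of $\g^*$ is trivial and so $\fz(\g)=0$. Take $\xi$ with $\xi(a)=1$. Then $\ad(\xi)^p$ acts on $V^*$ by $(A^t)^p=\id$, which is not a multiple of $A^t$. Therefore $\ad(\xi)^p$ is not inner, and the second claim follows from Theorem \ref{thm:restricted}.
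\end{proof}

Reducing modulo $p$ we get a statement about denominators in characteristic zero. It does not depend on how the quantization is constructed.

\begin{cor}
Write any quantization of $\g_{\bZ}\otimes\bQ$ as a bialgebra structure on $\bQ[a,u,v][[\hbar]]$ with the undeformed unit and counit. Then for every prime $p$ some structure constant in the monomial basis, of order at most $p$ in $\hbar$, has denominator divisible by $p$.
\end{cor}

\subsection{Multiparameter structures}

Suppose $p\nmid 2n$. Let $e_i,f_i,h_i$ be the Chevalley generators of $\fsl_n$ and $\h$ its Cartan subalgebra. We identify $\h$ with $Q\otimes k$, where $Q$ is the root lattice, by sending $\alpha_i$ to $h_i$. Let $s\colon\h\rightarrow\h$ be skew-symmetric for the trace form $(-,-)$. Twisting the standard cobracket by the corresponding element of $\wedge^2\h$ we get a Lie bialgebra structure
\[\delta_s(h_i)=0,\qquad\delta_s(e_i)=(h_i+sh_i)\wedge e_i,\qquad\delta_s(f_i)=(h_i-sh_i)\wedge f_i.\]
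Write $sh_i=\sum_j s_{ji}h_j$.

\begin{thm}
The Lie bialgebra $(\fsl_n,\delta_s)$ has a quantization modulo $\hbar^p$ for every $s$. Moreover, the following are equivalent:
\begin{enumerate}
\item It has a quantization.

\item It has a quantization modulo $\hbar^{p+1}$.

\item All $s_{ji}$ lie in $\bF_p$.
\end{enumerate}
\label{thm:sln}
\end{thm}
\begin{proof}
Clearly, (1) implies (2). Assume (2). Since $\fsl_n$ is perfect, Theorem \ref{thm:restricted} applies. The transpose of $\ad(\xi)$ is $(\xi\otimes\id)\delta_s$. It kills $\h$, and modulo $\h$ it multiplies $e_i$ by $\xi(h_i+sh_i)$ and $f_i$ by $\xi(h_i-sh_i)$. Hence
\[\xi^{[p]}(w)=\xi(w)^p\]
for $w=h_i\pm sh_i$. Both sides are additive in $w$ and $p$ is odd, so this also holds for $w=h_i$ and $w=sh_i$. Choose $\xi$ with $\xi(h_j)=1$ and $\xi(h_l)=0$ for $l\neq j$. Then $\xi^{[p]}$ agrees with $\xi$ on $\h$, and taking $w=sh_i$ we get $s_{ji}=s_{ji}^p$. This proves (3).

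Let us now construct the quantizations. Let $\mathcal{A}=\bZ[q^{\pm 1},(q+1)^{-1}]$ and consider the $\mathcal{A}$-subalgebra of the Drinfeld--Jimbo algebra $\U_q(\fsl_n)$ generated by $E_i$, $F_i$, $K_i^{\pm 1}$ and $H_i=(K_i-1)/(q-1)$. Recall that in type $A$ the ordered monomials in the positive root vectors form a basis of the $\bZ[q^{\pm1}]$-algebra generated by the $E_i$, and similarly for the $F_i$; see the commutation formulas in \cite{Lus}. Since
\[[E_i,F_i]=\frac{q}{q+1}H_i(1+K_i^{-1}),\]
our subalgebra has a triangular decomposition with middle factor $\mathcal{A}[H_i,K_i^{-1}]$. After the base change $\mathcal{A}\rightarrow R_m$, $q\mapsto 1+\hbar$, the middle factor becomes the polynomial algebra $R_m[H_i]$. We obtain a $Q$-graded bialgebra $U_m$, free over $R_m$, which deforms $\U\fsl_n$. Its coproduct is
\begin{align*}
\Delta(H_i)&=H_i\otimes 1+K_i\otimes H_i,\\
\Delta(E_i)&=E_i\otimes 1+K_i\otimes E_i,\\
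\Delta(F_i)&=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{align*}

We are going to twist it by a skew-symmetric operator $\phi$ in the following two cases.

\begin{itemize}
\item ($m=p$ and $s$ is arbitrary). Let $\phi=s/2$. Using the truncated exponential and logarithm, set $q^c=\exp(c\log q)$ for $c\in k$ and $K_\lambda=\exp(\sum_i\lambda_i\log K_i)$ for $\lambda=\sum_i\lambda_ih_i\in\h$.

\item ($m$ is arbitrary and (3) holds). Lift the form $(-,s-)/2$ on $Q/pQ$ to an alternating form on $Q$. Since $p\nmid n$, we may choose the lift divisible by $n$. It is then equal to $(-,\phi-)$ for an endomorphism $\phi$ of $Q$ lifting $s/2$. For $c\in\bZ$ and $\lambda\in Q$ the symbols $q^c$ and $K_\lambda$ have their usual meaning.
\end{itemize}

In both cases $K_\lambda$ is grouplike, $K_\lambda K_\mu=K_{\lambda+\mu}$ and $K_\lambda\equiv 1+\hbar\lambda$ modulo $\hbar^2$. Moreover, $K_\lambda u=q^{(\lambda,\alpha)}uK_\lambda$ if $u$ has weight $\alpha$. For $u$ and $v$ of weights $\alpha$ and $\beta$ put
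\[T(u\otimes v)=q^{(\alpha,\phi\beta)}\,uK_{\phi\beta}\otimes vK_{-\phi\alpha}.\]
This is the formula for conjugation by the twist of \cite{Res}; we do not need the twist itself. The relations above and the skew-symmetry of $\phi$ show that $T$ is an algebra endomorphism of $U_m\otimes U_m$. So $\Delta_\phi=T\circ\Delta$ is a morphism of algebras. It agrees with $\Delta$ on the $H_i$ and
\begin{align*}
\Delta_\phi(E_i)&=E_i\otimes K_{-\phi\alpha_i}+K_iK_{\phi\alpha_i}\otimes E_i,\\
\Delta_\phi(F_i)&=F_i\otimes K_i^{-1}K_{\phi\alpha_i}+K_{-\phi\alpha_i}\otimes F_i.
\end{align*}
From these formulas we see that $\Delta_\phi$ is coassociative and counital and that its cobracket is $\delta_{2\phi}=\delta_s$. The first case gives a quantization modulo $\hbar^p$. In the second case the limit over $m$ shows that (3) implies (1).
\end{proof}

\begin{example}
For $n=3$ the operator $s$ depends on one parameter $c$:
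\[sh_1=c(h_1+2h_2),\qquad sh_2=-c(2h_1+h_2).\]
Take $c=\sqrt{2}$. The reduction of this Lie bialgebra at a prime of $\bZ[\sqrt 2]$ above $p\geq 5$ has a quantization if and only if $p\equiv\pm 1\pmod 8$.
\end{example}

\section{Formal groups}

In this section $p$ is odd and $\fl$ is a Lie algebra with trivial center, no outer derivations and $(\wedge^2\fl)^{\fl}=0$. We let $\g=\fl^*$ with the zero bracket, so that $\U\g$ is the polynomial algebra $S=k[x_1,\dots,x_n]$.

\subsection{The cobar complex}

Let $S^+$ be the augmentation ideal of $S$. The cobar complex $\bigoplus_r(S^+)^{\otimes r}$ is a dg algebra whose differential preserves the polynomial degree. Its cohomology is the cohomology of a vector group, which we now recall.

The set $\cP=\{x_i^{p^r}\mid 1\leq i\leq n,\ r\geq 0\}$ is a basis of the primitive elements of $S$. Let $\cP'\subset\cP$ be the subset with $r\geq 1$. Each $a\in\cP$ is a $1$-cocycle and gives a $2$-cocycle
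\[W(a)=\sum_{t=1}^{p-1}\frac{1}{p}\binom{p}{t}a^t\otimes a^{p-t}.\]
The following can be found in \cite[Section I.4.27]{Jan}.

\begin{prop}
The cohomology of the cobar complex of $S$ is the free graded-commutative algebra on the classes of $a$ and $W(a)$ for $a\in\cP$.
\label{prop:cobar}
\end{prop}

\subsection{Admissible coordinates}

Let $U$ be a quantization of $\g$. By \textit{coordinates} we mean a linear lift $x\mapsto X$ of $\g$ to the kernel of the counit. The ordered monomials in $X_1,\dots,X_n$ identify $U$ with $S[[\hbar]]$. We write
\[[X,Y]=\sum_{j\geq 1}\hbar^j\mu_j(x,y),\qquad\Delta=\sum_{j\geq 0}\hbar^j\Delta_j,\]
and denote by $\gamma_j\colon\g\rightarrow S^+\otimes S^+$ the restriction of $\Delta_j$ to $\g$ for $j\geq 1$. A substitution $X\mapsto X+\hbar^mu(x)$ with $u(x)\in S^+$ changes $\gamma_m(x)$ by the coboundary of $u(x)$, up to a sign. It does not change $\gamma_j$ or $\mu_j$ for $j<m$.

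\begin{defn}
A term $\gamma_j$ or $\mu_j$ is \textit{admissible} if its values have degree at most $j+1$. The coordinates are \textit{admissible} if all $\gamma_j$ and $\mu_j$ are.
\end{defn}

We will use the following estimates. Suppose $\mu_1,\dots,\mu_j$ are admissible. Reordering a product of $r$ coordinates we see that its coefficient of $\hbar^j$ has degree at most $r+j-1$, for $j\geq 1$. Next, the coproduct of an ordered monomial is a product of the $\Delta(X_i)$, and the product of their leading terms is already ordered. Therefore:
\begin{itemize}
\item If $\gamma_1,\dots,\gamma_j$ and $\mu_1,\dots,\mu_{j-1}$ are admissible, then $\Delta_j$ raises the degree by at most $j$.

\item The map $\Delta_1$ is a derivation along $\Delta_0$. In particular, it kills $p$-th powers.
\end{itemize}

The coefficient of $\hbar^t$ in the coassociativity equation says that, up to a sign, the coboundary of $\gamma_t(x)$ is
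\begin{equation}
\sum_{0<j<t}(\Delta_{t-j}\otimes\id-\id\otimes\Delta_{t-j})\gamma_j(x).
\label{eq:coassociativity}
\end{equation}

\begin{prop}
There are coordinates in which $\gamma_1=\delta/2$.
\label{prop:firstorder}
\end{prop}
\begin{proof}
By \eqref{eq:coassociativity} the cochain $\gamma_1(x)$ is a cocycle. So by Proposition \ref{prop:cobar} we may assume that it is a linear combination of $a\wedge b$ and $W(a)$ for $a,b\in\cP$.

Let $f$ be the functional on $U$ extracting the coefficient of the monomial $a\in\cP$. Since $f(1)=0$, we have
\begin{equation}
f^p(X)=\sum_{j\geq 1}\hbar^j(f^{p-1}\otimes f)(\gamma_j(x)).
\label{eq:power}
\end{equation}
The functional $\bar f^{p-1}$ kills primitive elements and takes the value $(p-1)!=-1$ on $a^{p-1}$. Hence the coefficient of $\hbar$ in \eqref{eq:power} is minus the coefficient of $W(a)$ in $\gamma_1(x)$. It vanishes by Proposition \ref{prop:divisibility}, since $p-1\geq 2$. So $\gamma_1$ is antisymmetric and therefore equal to $\delta/2$.
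\end{proof}

\begin{prop}
Let $m\geq 2$. Suppose $\gamma_1=\delta/2$ and $\gamma_j,\mu_j$ are admissible for $j<m$. Then there is a change of coordinates, trivial modulo $\hbar^{m-1}$, which preserves these terms and makes $\gamma_m$ admissible.
\label{prop:coproduct}
\end{prop}
\begin{proof}
Let $\omega(x)$ be the part of $\gamma_m(x)$ of degree greater than $m+1$. For $t=m$ the expression \eqref{eq:coassociativity} has degree at most $m+1$, so $\omega(x)$ is a cocycle. Changing it by a coboundary we may assume that it is a linear combination of $W(a)$ for $a\in\cP$ and $a\otimes b$ for $a\in\cP'$ and $b\in\cP$.

Let us show that $W(x_l)$ does not occur. It has degree $p$, so we may assume $m<p-1$. Apply \eqref{eq:power} to $a=x_l$. By the estimate on $\Delta_j$, the value of $f^{p-1}$ on a monomial of degree $e$ has no $\hbar^t$ term if $t<m$ and $e+t<p-1$. A monomial of $\gamma_j(x)$ of degree at most $j+1$ has first tensor factor of degree at most $j$, so it does not contribute to the coefficient of $\hbar^m$ in \eqref{eq:power}. This coefficient is therefore minus the coefficient of $W(x_l)$ in $\omega(x)$, and it vanishes by Proposition \ref{prop:divisibility}.

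So we can write
\[\omega(x)=\omega'(x)+\sum_{a\in\cP'}a\otimes D_ax,\]
where $D_a\in\End(\g)$ and $\omega'(x)$ is a linear combination of $a\otimes b$ and $W(a)$ for $a,b\in\cP'$.

Now consider \eqref{eq:coassociativity} for $t=m+1$. The terms with $1<j<m$ have degree at most $m+2$. Taking the part of higher degree, we see that
\[(\Delta_1\otimes\id-\id\otimes\Delta_1)\omega(x)+\frac{1}{2}(\omega\otimes\id-\id\otimes\omega)\delta(x)\]
is a coboundary. Since $\Delta_1$ kills $p$-th powers, this is a sum of products of cocycles. Its cohomology class is
\[\sum[\omega'(x')]\cdot[x'']+\frac{1}{2}\sum_{a\in\cP'}[a]\cdot\bigl[(D_a\otimes\id+\id\otimes D_a)\delta(x)-\delta(D_ax)\bigr].\]
The first sum is linear in the classes $[x_i]$ and the second is quadratic. So by Proposition \ref{prop:cobar} both vanish.

\begin{itemize}
\item (The first sum). For any linear functional $\ell$ on the second cohomology, the element $\zeta\in\fl$ given by $\zeta(x)=\ell[\omega'(x)]$ satisfies $(\zeta\otimes\id)\delta=0$. So it is central and hence zero. Thus $\omega'(x)$ is a coboundary.

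\item (The second sum). The transpose of $D_a$ is a derivation of $\fl$. It is inner, so $D_a=(\zeta_a\otimes\id)\delta$ for some $\zeta_a\in\fl$.
\end{itemize}

Let us replace $X$ by $X+\hbar^{m-1}\sum_a\zeta_a(x)a$, where $a\in\cP'$ is read as a monomial in the old coordinates. Such a monomial is primitive modulo $\hbar^2$. So the terms $\gamma_j,\mu_j$ for $j<m$ do not change, and the only change in $\gamma_m$ comes from rewriting $\hbar\gamma_1$ in the new coordinates. This change is
\[-\frac{1}{2}\sum_{a\in\cP'}(a\otimes D_ax-D_ax\otimes a),\]
which cancels the class of $\omega(x)$. The part of $\gamma_m(x)$ of degree greater than $m+1$ is now a coboundary, and we remove it by a change of coordinates of order $\hbar^m$.
\end{proof}

For the product no change of coordinates is needed.

\begin{prop}
Let $m\geq 1$. Suppose $\gamma_1=\delta/2$, the terms $\gamma_j$ are admissible for $j\leq m$ and the terms $\mu_j$ are admissible for $j<m$. Then $\mu_m$ is admissible.
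\label{prop:product}
\end{prop}
\begin{proof}
Let $\nu(x,y)$ be the part of $\mu_m(x,y)$ of degree greater than $m+1$. Consider the equation
\[\Delta[X,Y]=[\Delta X,\Delta Y].\]
By our estimates, a contribution to its coefficient of $\hbar^t$ which involves only admissible terms has degree at most $t+1$.

For $t=m$ we deduce that $\nu(x,y)$ is primitive. Hence
\[\nu(x,y)=\sum_{a\in\cP'}r_a(x,y)\,a\]
for some $r_a\in\wedge^2\fl$. In particular, $\Delta_1\nu(x,y)=0$.

For $t=m+1$ the part of degree greater than $m+2$ comes from $\mu_{m+1}$ and from the commutators of the leading terms with $\hbar\gamma_1$. It says that
\[\frac{1}{2}\sum\bigl(\nu(x,y')\otimes y''+y'\otimes\nu(x,y'')\bigr)+\frac{1}{2}\sum\bigl(\nu(x',y)\otimes x''+x'\otimes\nu(x'',y)\bigr)\]
is a coboundary. Its class is
\[\sum_{a\in\cP'}[a]\cdot\Bigl[\sum r_a(x,y')y''+\sum r_a(x',y)x''\Bigr].\]
By Proposition \ref{prop:cobar} each expression in the large brackets vanishes. This means that $r_a$ is $\fl$-invariant, so $r_a=0$.
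\end{proof}

\subsection{Integration}

Recall that the Lie algebra of an $n$-dimensional formal group law is $k^n$ with the bracket given by antisymmetrizing the quadratic term of the law.

\begin{thm}
The Lie bialgebra $\g=\fl^*$ has a quantization if and only if $\fl$ is the Lie algebra of a formal group law over $k$.
\label{thm:formal}
\end{thm}
\begin{proof}
Given a formal group law $\Phi$ with Lie algebra $\fl$, the formula
\[\Delta(X_i)=\hbar^{-1}\Phi_i(\hbar X\otimes 1,1\otimes\hbar X)\]
def ines a quantization on the commutative algebra $S[[\hbar]]$.

Conversely, let $U$ be a quantization. Start with the coordinates of Proposition \ref{prop:firstorder} and apply Propositions \ref{prop:product} and \ref{prop:coproduct} alternately. The changes of coordinates converge $\hbar$-adically, so we obtain admissible coordinates with $\gamma_1=\delta/2$.

Let $N_r(U^{\otimes l})$ be the space of series $\sum_j\hbar^ju_j$ with $u_j\in S^{\otimes l}$ of degree at most $r+j$. By admissibility, $N_rN_{r'}\subset N_{r+r'}$ and $[N_r,N_{r'}]\subset N_{r+r'-1}$, and the coproduct preserves this filtration. The commutative algebra $N_0(U)/N_{-1}(U)$ is $k[[y_1,\dots,y_n]]$, where $y_i$ is the class of $\hbar X_i$. For $U^{\otimes l}$ we get power series in $l$ sets of variables.

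The coproduct and the counit thus induce on $k[[y_1,\dots,y_n]]$ a continuous coassociative counital coproduct, i.e. a formal group law. Its quadratic term is $\gamma_1=\delta/2$, so its Lie algebra is $\fl$.
\end{proof}

Suppose $p\geq 5$ and let $\fw=\Der(k[t]/t^p)$ be the Witt algebra. We use the following classical facts, see \cite{Jac2} and \cite[Chapter 7]{Str}. The Lie algebra $\fw$ is simple and restricted, and all of its derivations are inner. Over any field containing $k$ its automorphisms are induced by automorphisms of the truncated polynomial algebra. In particular, they preserve the subalgebra $\fw_0$ of vector fields vanishing at $t=0$.

\begin{cor}
For $p\geq 5$ the Lie bialgebra $\fw^*$ with the zero bracket satisfies the conclusion of Theorem \ref{thm:restricted}, but has no quantization.
\label{cor:witt}
\end{cor}
\begin{proof}
The first claim holds since $\fw$ is restricted and $\delta_*=0$.

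By simplicity, a nonzero element of $(\wedge^2\fw)^{\fw}$ would be nondegenerate, so its inverse would be a nonzero skew-symmetric invariant form. But an invariant bilinear form on a perfect Lie algebra is symmetric. So Theorem \ref{thm:formal} applies.

Suppose $\fw$ is the Lie algebra of a formal group law. Its adjoint action is an automorphism of $\fw\otimes k[[y_1,\dots,y_p]]$ of the form
\[\id+\sum_iy_i\ad(w_i)+\dots,\]
where $w_1,\dots,w_p$ is a basis of $\fw$. Passing to the field of fractions we see that it preserves $\fw_0\otimes k[[y_1,\dots,y_p]]$. Hence $[\fw,\fw_0]\subset\fw_0$. This is false, since $[\partial_t,t\partial_t]=\partial_t$.
\end{proof}

\end{document}
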